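\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Pivot}{\mathrm{Pivot}}
\newcommand{\Claw}{\mathrm{Claw}}
\newcommand{\Fork}{\mathrm{Fork}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A Dichotomy for Forbidden Negative Patterns\\ with Distinct Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for binary constraint satisfaction problems (CSPs) defined by finitely many forbidden negative patterns, where a pattern may require values of a variable to be distinct.
Every such problem is either decided by local consistency, at a level linear in the size of the patterns, or NP-complete.
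A dichotomy was previously known for flat patterns, which cannot require distinctness.
For a single pattern whose values are all distinct, we list the tractable cases explicitly.
We also obtain a dichotomy for satisfiability of CNF formulas with finitely many forbidden subformulas, up to changes of sign.
\end{abstract}

\section{Introduction}
A {\it binary constraint satisfaction problem (CSP)} asks for one value for each variable such that no two chosen values form a listed conflict.
The problem is NP-complete.
Its tractable restrictions have been classified when only the constraint language is restricted~\cite{Bul,Zhuk}, and when only the constraint graph is restricted~\cite{Gro}.
Much less is known about {\it hybrid} restrictions, which involve both (see \cite{CZ} for a survey).
Cohen--Cooper--Creed--Marx--Salamon~\cite{CCCMS} proposed to define hybrid classes by forbidding {\it patterns}, that is, small partially specified instances.
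They proved a dichotomy for {\it negative} patterns, which specify only conflicts.
Their theorem assumes that the patterns are {\it flat}: two values of a variable of the pattern may be matched to the same value of the instance.

The framework of \cite{CCCMS} also allows a pattern to demand that two values be distinct, and such disequalities define new classes.
For example, 2-SAT is obtained by forbidding a variable with three distinct values, whereas every flat negative pattern occurs in some 2-SAT instance.
With disequalities, negative patterns describe exactly the classes that are closed under deleting variables, values and conflicts and have finitely many minimal non-members.
Later work treats patterns with two constraints~\cite{CE}, solvability by singleton arc consistency~\cite{CCCZ}, and topological minors~\cite{CCJZ}.
To our knowledge, the classification of negative patterns with disequalities has remained open, even for a single pattern.

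In this paper, we prove the dichotomy for these classes.
Our contributions are the following:
\begin{itemize}
\item We show that an unsatisfiable instance that passes a local consistency test contains both of the gadgets needed for a reduction from 3-SAT (Theorem~\ref{thm:structure}).
\item We deduce that every finite set of negative patterns with disequalities defines a problem that is decided by local consistency or is NP-complete (Theorem~\ref{thm:main}).
The level of consistency is linear in the size of the patterns.
\item We determine all tractable single patterns with pairwise distinct values (Theorem~\ref{thm:single}).
Besides the pivots known from the flat case, there is exactly one further family, which generalizes 2-SAT.
\item We transfer the dichotomy to CNF formulas of unbounded clause width (Theorem~\ref{thm:sat}).
\end{itemize}
Patterns that refer to an order on variables or values are not considered here.

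\paragraph{Notations.}
We write $[n]$ for $\{1,\dots,n\}$.
For a set $S$, we abbreviate $S\cup\{a\}$ to $S+a$ and $S\setminus\{a\}$ to $S-a$.
Minimality of sets is with respect to inclusion.

\section{Preliminaries}
\paragraph{Negative Patterns.}
An {\it instance} $I$ consists of a finite set $V(I)$ of variables, pairwise disjoint nonempty finite {\it domains} $D_v$ for $v\in V(I)$, and a set of {\it conflicts}.
The elements of the domains are called {\it points}, and a conflict is an unordered pair of points from different domains.
A {\it solution on} $K\subseteq V(I)$ is a set that consists of one point of $D_v$ for each $v\in K$ and contains no conflict.
Such a set is also called a {\it partial solution}, and a {\it solution} if $K=V(I)$.
In the {\it constraint graph}, two variables are adjacent if there is a conflict between their domains.
Connectivity and components refer to this graph.

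A {\it (negative) pattern} $P$ is given by the same data as an instance, with at least one variable.
We say that $P$ {\it embeds} in $I$ if a copy of $P$ can be obtained from $I$ by deleting variables, points and conflicts.
Equivalently, there is an injective map from the points of $P$ to those of $I$ that sends conflicts to conflicts, such that two points share a domain if and only if their images do.
For a set $\F$ of patterns, $I$ is {\it $\F$-free} if no member of $\F$ embeds in $I$.
We denote by $\CSP(\F)$ the problem of deciding whether an $\F$-free instance has a solution.

More generally, a pattern may carry a list of disequalities between points of the same domain.
It then {\it occurs} in $I$ if there is a map as above, except that injectivity is required only on the listed pairs.
The pattern is {\it flat} if the list is empty.
Forbidding occurrences is the same as forbidding embeddings of the finitely many patterns obtained by merging points within domains as the list permits.
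Merging does not change the constraint graph.
Hence our results on finite sets of patterns, which we state for embeddings, cover arbitrary lists of disequalities.

\paragraph{Local Consistency.}
A {\it $k$-strategy} for $I$ is a nonempty family $\cH$ of partial solutions of size at most $k$ that is closed under subsets and has the following extension property:
if $S\in\cH$, $|S|<k$ and $S\cap D_v=\emptyset$, then $S+a\in\cH$ for some $a\in D_v$.
These are the winning strategies in the existential $k$-pebble game~\cite{KV}.
The subsets of size at most $k$ of a solution form a $k$-strategy.
We say that {\it $k$-consistency decides} $\CSP(\F)$ if every $\F$-free instance with a $k$-strategy has a solution.

\paragraph{Legs, Pivots and Claws.}
To attach a {\it leg} of length $r$ at a point $p$ is to add $r$ new variables with domains $\{b_1,a_1\},\dots,\{b_r,a_r\}$ and the conflicts
\begin{align*}
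\{p,b_1\},\quad \{a_1,b_2\},\quad \dots,\quad \{a_{r-1},b_r\}.
\end{align*}
A solution containing $p$ must contain $a_1,\dots,a_r$.
We use three patterns, each consisting of one variable, the {\it center}, and three legs.
\begin{itemize}
\item In $\Pivot(r)$, the center has two points. Two legs of length $r$ are attached at one point, and one at the other.
\item In $\Claw(r)$, the center has three points, with a leg of length $r$ at each.
\item $\Fork(r)$ is $\Claw(r)$ with one leg shortened to length $1$.
\end{itemize}
The known dichotomy is the following. Our proofs do not use it.

\begin{thm}[\cite{CCCMS}]\label{thm:flat}
Forbidding a finite set of connected flat negative patterns gives a polynomial-time solvable problem if one of them occurs in $\Pivot(r)$ for some $r$, and an NP-complete problem otherwise.
\end{thm}

A path in the constraint graph yields a leg only if it enters and leaves each variable at different points.
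This requirement is absent for flat patterns, and the constraint graph does not record it.

\section{Dichotomy for Negative Patterns}
\paragraph{Clause Gadgets.}
A {\it clause gadget} is an instance $G$ with three distinct points $p_1,p_2,p_3$, called {\it ports}, such that
\begin{description}
\item[(G1)] every solution of $G$ contains a port, and
\item[(G2)] for each $j\in[3]$, some solution of $G$ contains $p_j$ and no other port.
\end{description}
Let $G^{(r)}$ denote $G$ with a leg of length $r$ attached at each port.
The simplest clause gadget is a single variable whose three points are the ports, and for it $G^{(r)}=\Claw(r)$.
Our main tool is the following theorem, proved in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:structure}
Let $r\geq1$, and let $I$ be an instance that has a $(3r+4)$-strategy but no solution.
Then $\Pivot(r)$ embeds in $I$, and $G^{(r)}$ embeds in $I$ for some clause gadget $G$.
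\end{thm}

The proof walks through a decreasing sequence of minimal unsatisfiable sets of variables, remembering only the values that are still needed.
The strategy forces many values to be remembered at some moment.
One such value gives the center of a pivot, and three give a clause gadget.
A related link between minimal unsatisfiability and alternating paths was found by Plaisted--Yahya~\cite{PY}, whose paths may revisit clauses.

\paragraph{Finite Sets of Patterns.}
We call a set $\F$ of connected patterns {\it $r$-hard} if $\Pivot(r)$ is $\F$-free and $G^{(r)}$ is $\F$-free for some clause gadget $G$.
The next lemma adapts the reduction with long implication chains of \cite{CCCMS} to arbitrary clause gadgets.

\begin{lem}\label{lem:hard}
Let $\F$ be a finite set of connected patterns, each with at most $r$ variables.
If $\F$ is $r$-hard, then $\CSP(\F)$ is NP-complete, even for domains of size at most three.
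\end{lem}

A {\it selection} from a set $\F$ of patterns is a set formed by choosing one component of each member of $\F$.

\begin{thm}\label{thm:main}
Let $\F$ be a nonempty finite set of patterns.
Let $r$ be the largest number of variables in a component of a member of $\F$, and let $s$ be the total number of variables in the disconnected members.
\begin{enumerate}
\item If some selection from $\F$ is $r$-hard, then $\CSP(\F)$ is NP-complete.
\item Otherwise, $(3r+s+4)$-consistency decides $\CSP(\F)$.
\end{enumerate}
\end{thm}

Lemma~\ref{lem:hard} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

\begin{remark}
Merging two points of the center turns $\Claw(r)$ into $\Pivot(r)$.
So if no member of a set of flat patterns occurs in $\Pivot(r)$, then none occurs in $\Claw(r)$, and we recover Theorem~\ref{thm:flat}.
In general, the criterion of Theorem~\ref{thm:main} ranges over all clause gadgets.
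We do not know whether it is decidable for arbitrary finite sets $\F$.
\end{remark}

\paragraph{Single Patterns.}
For one pattern, the criterion can be made explicit.
The usual reduction from 3-SAT is built from pivots and claws, so one might expect that forbidding $\Claw(r)$ leads to tractability.
This is false.
Let $T$ be the seven-variable pattern obtained from $\Claw(2)$ by deleting the last point $a_2$ of each leg.

\begin{lem}\label{lem:triangle}
There is a clause gadget $\Delta$ such that $T$ does not embed in $\Delta^{(r)}$ for any $r$.
\end{lem}

On the other hand, a claw with one leg of length $1$ cannot be avoided.

\begin{lem}\label{lem:fork}
$\Fork(r)$ embeds in $G^{(r)}$ for every clause gadget $G$ and every $r\geq1$.
\end{lem}

These two lemmas give the following classification (all three proofs are in Section~\ref{sec:proofs}).

\begin{thm}\label{thm:single}
Let $P$ be a pattern, and let $r$ be the largest number of variables in a component of $P$.
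If every component of $P$ embeds in $\Pivot(r)$ or in $\Fork(r)$, then $(4|V(P)|+4)$-consistency decides $\CSP(\{P\})$.
Otherwise $\CSP(\{P\})$ is NP-complete.
\end{thm}

In particular, $\CSP(\{T\})$ is NP-complete, although the flat version of $T$ is tractable.
The tractable class of $\{\Fork(r)\}$-free instances contains all Boolean instances, as well as instances with arbitrarily large domains.

\paragraph{CNF Formulas.}
A {\it formula} is a finite multiset of clauses, each a nonempty set of literals on distinct variables.
We say that $\Phi$ {\it contains} $\Psi$ if $\Psi$ can be obtained from $\Phi$ by deleting clauses, deleting literals from clauses, renaming variables injectively, and negating all occurrences of some variables.
Restrictions on the incidence graph without signs were studied by Lozin--Purcell~\cite{LP}.
Here a forbidden formula can also specify whether two occurrences of a variable have the same sign.

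\begin{thm}\label{thm:sat}
For every finite set of nonempty formulas, satisfiability of the formulas containing none of them is either polynomial-time solvable or NP-complete.
\end{thm}

The proof is in Section~\ref{sec:proofs}.

\section{Algorithm}
One algorithm handles all tractable cases of Theorem~\ref{thm:main}, and it depends on $\F$ only through $k:=3r+s+4$.
It uses the standard {\it $k$-consistency test}.
Start with the family $\cH$ of all partial solutions of size at most $k$.
Repeatedly remove a member that has a subset outside $\cH$ or violates the extension property.
No member of a $k$-strategy is ever removed, and the final family is a $k$-strategy if it is nonempty.
The test accepts in this case.

\begin{description}
\item[Algorithm for $\CSP(\F)$:]
\item[Step 1:] Apply the test to $I$. If it rejects, report that there is no solution.
\item[Step 2:] For each variable $v$ in turn, find $a\in D_v$ such that the test accepts when $D_v$ is replaced by $\{a\}$, and make this replacement.
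\item[Step 3:] Output the remaining points.
\end{description}

\begin{thm}\label{thm:algo}
In case 2 of Theorem~\ref{thm:main}, the algorithm solves an $\F$-free instance with $N$ points in $N^{O(r+s)}$ time.
\end{thm}

\begin{remark}
The level is optimal up to a constant factor for single patterns.
Let $P$ have $q\geq3$ variables.
The instance that asks for a coloring of $K_{q-1}$ with $q-2$ colors is $\{P\}$-free and has no solution.
Its partial solutions of size at most $q-2$ form a $(q-2)$-strategy.
Hence, in the tractable cases of Theorem~\ref{thm:single}, the least sufficient level lies between $q-1$ and $4q+4$.
\end{remark}

\section{Proofs}\label{sec:proofs}
We prove the results in the order in which they were stated.

\paragraph{Proof of Theorem~\ref{thm:structure}.}
Let $k:=3r+4$, and let $\cH$ be a $k$-strategy for $I$.
A set $S$ of points {\it blocks} $K\subseteq V(I)$ if every solution on $K$ contains a point in conflict with a point of $S$.
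A {\it state} is a pair $(S,K)$ such that
\begin{itemize}
\item $S\in\cH$, and no point of $S$ belongs to a variable of $K$;
\item $S$ blocks $K$;
\item $S$ blocks no proper subset of $K$, and no proper subset of $S$ blocks $K$.
\end{itemize}
In a state, $K$ is nonempty, since nothing blocks the empty set.
Moreover, every $p\in S$ is in conflict with a point of some variable of $K$, since otherwise $S-p$ would block $K$.

\begin{lem}\label{lem:move}
Let $(S,K)$ be a state with $|S|<k$, and let $v\in K$.
Then there are a point $a\in D_v$ that has no conflict with $S$ and a state $(S',K')$ with $a\in S'\subseteq S+a$ and $K'\subseteq K-v$.
\end{lem}
\begin{proof}
Choose $a\in D_v$ with $S+a\in\cH$.
If a solution $\psi$ on $K-v$ had no conflict with $S+a$, then $\psi+a$ would be a solution on $K$ with no conflict with $S$.
Hence $S+a$ blocks $K-v$.
Take a minimal $K'\subseteq K-v$ blocked by $S+a$, and then a minimal $S'\subseteq S+a$ that blocks $K'$.
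The pair $(S',K')$ is a state.
We have $a\in S'$, since otherwise $S$ would block the proper subset $K'$ of $K$.
\end{proof}

Given a state $(S,K)$ with $|S|<k$ and a point $p\in S$, a {\it step from $p$} is the following operation.
Choose $v\in K$ and $b\in D_v$ in conflict with $p$, and apply Lemma~\ref{lem:move} to $v$.
The resulting point $a$ has no conflict with $p$, so $a\neq b$.
Since $a\in S'$, we can take the next step from $a$, provided that $|S'|<k$.
Successive steps use distinct variables of $K$, and thus trace out a leg at $p$.
Each step increases $|S|$ by at most one.

Since $I$ has no solution, there is a minimal set $K\subseteq V(I)$ on which there is no solution, and $(\emptyset,K)$ is a state.
Apply Lemma~\ref{lem:move} to any $v_0\in K$ to obtain a point $a_0$ and a state $(S_0,K_0)$ with $S_0=\{a_0\}$.
For $t=1,2,\dots$, as long as $|S_{t-1}|<k$, take a step from $a_{t-1}$.
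Denote its outcome by $v_t$, $b_t$, $a_t$ and $(S_t,K_t)$.
Then
\begin{align*}
S_t\subseteq\{a_0,\dots,a_t\},\qquad K_t\cap\{v_0,\dots,v_t\}=\emptyset,
\end{align*}
and $\{a_{t-1},b_t\}$ is a conflict.
The sets $K_t$ decrease strictly, so the process stops, and it can stop only with $|S_t|=k$.
Hence $|S_t|$ takes every value in $[k]$.

For $i\geq r+1$, the variables $v_{i-1},\dots,v_{i-r}$ form a leg of length $r$ at $b_i$, with the roles of the letters $a$ and $b$ exchanged.
We call it the {\it backward leg} at $b_i$.

(pivot).
Take $t$ with $|S_t|=2r+2$.
Write $S_t=\{a_{i_1},\dots,a_{i_{2r+2}}\}$ with $0\leq i_1<\dots<i_{2r+2}\leq t$, and let $i:=i_{r+2}$.
Then $i\geq r+1$ and $i+r\leq t$.
We have the backward leg at $b_i$, and the leg $v_{i+1},\dots,v_{i+r}$ at $a_i$.
Now start again from the state $(S_t,K_t)$ and take $r$ successive steps, the first from $a_i\in S_t$.
This is possible, since before each of them the current set has size at most $3r+1<k$.
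We obtain a second leg at $a_i$.
It lies in $K_t$, so it avoids $v_0,\dots,v_t$.
Thus $\Pivot(r)$ embeds in $I$ with center $v_i$.

(clause gadget).
Take $t$ with $|S_t|=3r+4$.
Write $S_t=\{a_{i_1},\dots,a_{i_{3r+4}}\}$ with $0\leq i_1<\dots<i_{3r+4}\leq t$, and let
\begin{align*}
M:=\{i_{r+2},\ i_{2r+3},\ i_{3r+4}\},\qquad A:=\{a_h\mid h\in M\}.
\end{align*}
Define $G$ on the variables $K_t\cup\{v_h\mid h\in M\}$ as follows.
For $v\in K_t$, keep the points of $D_v$ that have no conflict with $S_t\setminus A$.
For $h\in M$, keep the two points $a_h$ and $b_h$ of $v_h$.
Keep all conflicts among the kept points of $K_t$ and between these points and $A$, and no others.
The ports are the points $b_h$ for $h\in M$.

A solution of $G$ without a port would contain $A$.
Its restriction to $K_t$ would then have no conflict with $S_t$, which is impossible.
This proves (G1).
For $h\in M$, the set $S_t-a_h$ does not block $K_t$, so some solution $\psi$ on $K_t$ has no conflict with $S_t-a_h$.
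Then $\psi\cup(A-a_h)\cup\{b_h\}$ is a solution of $G$ whose only port is $b_h$.
This proves (G2), and also shows that the domains of $G$ are nonempty.

The elements of $M$ are at least $r+1$ and differ pairwise by at least $r+1$.
Hence the backward legs at the three ports exist, are pairwise disjoint, and avoid the variables of $G$.
Thus $G^{(r)}$ embeds in $I$. \qed

\paragraph{Proof of Lemma~\ref{lem:hard}.}
Membership in NP is clear.
Fix a clause gadget $G$ such that $G^{(r)}$ is $\F$-free.
By keeping only the points of three solutions as in (G2), we may assume that its domains have size at most three.

We reduce from satisfiability of formulas in which every clause has at most three literals, every variable occurs at most three times, and every literal occurs at most twice.
This problem is NP-complete~\cite{Tov}: in a 3-CNF formula, replace each repeated variable by one copy per occurrence, and link the copies by a cycle of implications.

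Given such a formula, we build an instance $J$ from {\it blocks} and {\it chains}.
The block of a Boolean variable $x$ is one variable with the points ``$x=0$'' and ``$x=1$''.
The block of a clause with $m$ literals is a copy of $G$ in which the ports $p_h$ with $h>m$ are deleted.
For the $h$th literal of the clause, attach a leg of length $r$ at $p_h$, and put its last point $a_r$ in conflict with the point $q$ that falsifies the literal.
This is the chain of that occurrence.

If $p_h$ is not chosen, the chain can take $b_1,\dots,b_r$.
If $q$ is not chosen, it can take $a_1,\dots,a_r$.
If both are chosen, it cannot be completed.
So a solution of $J$ gives a truth assignment in which every clause has a true literal, by (G1).
Conversely, given a satisfying assignment, (G2) lets us choose in each clause block a solution whose only port belongs to a true literal, and this extends to a solution of $J$.

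It remains to show that $J$ is $\F$-free.
A path between two different blocks passes through a whole chain.
Hence a connected set of at most $r$ variables meets at most one block, and it lies in the union of some block and the chains incident with that block.
For a clause block, this union embeds in $G^{(r)}$.
A chain read from $q$ is a leg at $q$.
So for the block of a Boolean variable, the union embeds in $\Pivot(r)$, by the bounds on occurrences.
Both $G^{(r)}$ and $\Pivot(r)$ are $\F$-free, and therefore so is $J$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
(case 1).
If $\F'$ is a selection from $\F$, then every $\F'$-free instance is $\F$-free.
So the claim follows from Lemma~\ref{lem:hard}.

(case 2).
Let $k:=3r+4$, and let $I$ be an $\F$-free instance with a $(k+s)$-strategy $\cH$.
For each $P\in\F$, try to embed the components of $P$ in $I$ one after another, each avoiding the variables used by the earlier ones.
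Since $P$ does not embed in $I$, this fails at some component $P'$.
Let $Z_P$ be the set of variables used before the failure.
It is empty if $P$ is connected, and $|Z_P|\leq|V(P)|$ in any case.
The components $P'$ form a selection $\F'$.
The union $Z$ of the sets $Z_P$ has size at most $s$, and deleting $Z$ from $I$ leaves an $\F'$-free instance.

By the extension property, $\cH$ contains a solution $\alpha$ on $Z$.
Let $I'$ be obtained from $I$ by deleting $Z$ and then all points $a$ with $\alpha+a\notin\cH$.
Its domains are nonempty.
The sets $\beta$ of at most $k$ points of $I'$ with $\alpha\cup\beta\in\cH$ form a $k$-strategy for $I'$.
If $I'$ had no solution, then $\Pivot(r)$ and some $G^{(r)}$ would embed in $I'$ by Theorem~\ref{thm:structure}.
Both would be $\F'$-free, and $\F'$ would be $r$-hard, contrary to the assumption.
So $I'$ has a solution, and its union with $\alpha$ is a solution of $I$. \qed

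\paragraph{Proof of Lemma~\ref{lem:triangle}.}
The instance $\Delta$ has, for $i\in[3]$, a variable $x_i$ with domain $\{x_i^1,x_i^2,x_i^3\}$ and a variable $y_i$ with domain $\{y_i^0,y_i^1\}$.
Its conflicts are
\begin{align*}
\{y_i^1,y_j^1\}\quad\text{and}\quad\{x_i^j,y_j^0\}\qquad(i,j\in[3],\ i\neq j),
\end{align*}
and its ports are $x_1^1,x_2^2,x_3^3$.

In any solution, at most one $y_j$ takes $y_j^1$.
So there is $i$ such that $y_j^0$ is chosen for both $j\neq i$, and then $x_i$ must take its port.
This proves (G1).
For $j\in[3]$, choose $y_j^1$, choose $y_i^0$ for $i\neq j$, and choose $x_i^j$ for all $i$.
This is a solution whose only port is $x_j^j$, which proves (G2).

Suppose that $T$ embeds in $\Delta^{(r)}$.
The center of $T$ has three points, so it is mapped onto some $x_i$.
Let $\{j,l\}:=[3]-i$.
The only conflict of $x_i^j$ is with $y_j^0$, and the only conflict of $x_i^l$ is with $y_l^0$.
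Hence two legs of $T$ start with $y_j$ and $y_l$, and continue from the points $y_j^1$ and $y_l^1$.
These points have conflicts only with points of $y_1,y_2,y_3$.
So both legs must end in $y_i$, a contradiction. \qed

\paragraph{Proof of Lemma~\ref{lem:fork}.}
For $j\in[3]$, let $t_j$ be the last variable of the leg at $p_j$.
Call a solution of $G^{(r)}$ {\it good} if it takes the point $b_r$ at each of $t_1,t_2,t_3$.
By (G1), there is no good solution.
Suppose that $\Fork(r)$ does not embed in $G^{(r)}$.
We will construct a good solution.

Take a solution of $G$ whose only port is $p_j$.
Extend it to a solution $\varphi_j$ of $G^{(r)}$ by the $a$-points on the leg at $p_j$ and the $b$-points on the other two legs.
We write $\varphi_j(v)$ for the point of $\varphi_j$ in $D_v$.

For $j\in\{1,2\}$, draw a {\it $j$-arc} from $u$ to $v$ if $\varphi_j(u)$ is in conflict with $\varphi_3(v)$.
Since $\varphi_j$ and $\varphi_3$ are solutions, they differ at both ends of a $j$-arc.
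An arc is {\it double} if it is both a $1$-arc and a $2$-arc.
Let $R$ be the set of variables reachable from $t_3$ by double arcs, including $t_3$.
Then
\begin{align}\label{eq:R}
\varphi_3(v)\notin\{\varphi_1(v),\varphi_2(v)\}\qquad(v\in R).
\end{align}
In particular, $t_1,t_2\notin R$.
Let $W$ be the set of variables from which $t_1$ is reachable by a path of $1$-arcs that avoids $R$.
Then $t_1\in W$ and $W\cap R=\emptyset$.

A {\it route} is a simple directed path from $t_3$ to $t_1$, each of whose arcs is specified as a $1$-arc or a $2$-arc.
We first show the following.
\begin{itemize}
\item[($*$)] Let a route leave a variable $c$ by a $j$-arc, where $\varphi_1(c),\varphi_2(c),\varphi_3(c)$ are distinct.
Then $\varphi_{3-j}(c)$ has no conflict with a point of a variable off the route.
\end{itemize}
A route begins with the whole leg at $p_3$ and ends with the whole leg at $p_1$.
The variable $c$ is on neither leg, as it has three points.
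So at least $r$ variables precede $c$ on the route, and at least $r$ follow it.
Each inner variable is entered at its $\varphi_3$-point and left at a different point, and $t_3$ and $t_1$ have two points each.
Hence the route provides disjoint legs of length $r$ at $\varphi_3(c)$ and at $\varphi_j(c)$.
Suppose that $\varphi_{3-j}(c)$ is in conflict with a point $q$ of a variable $w$ off the route.
Then $q\neq\varphi_{3-j}(w)$, so $w$ has two points and gives a leg of length $1$ at $\varphi_{3-j}(c)$.
This is an embedding of $\Fork(r)$, and ($*$) follows.

Call a route {\it special} if it consists of a path of double arcs in $R$ followed by variables of $W$ only, and all its arcs are specified as $1$-arcs.
Let $C$ be the set of variables $c\in R$ that lie on a special route and satisfy $\varphi_1(c)\neq\varphi_2(c)$.
By \eqref{eq:R}, statement ($*$) applies to every $c\in C$.
Define
\begin{align*}
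\varphi(v):=\begin{cases}
\varphi_2(v)&\text{if }v\in C,\\
\varphi_3(v)&\text{if }v\in W,\\
\varphi_1(v)&\text{otherwise}.
\end{cases}
\end{align*}
Since $t_1\in W$, $t_2\notin C$ and $t_3\notin W$, the assignment $\varphi$ takes $b_r$ at $t_1,t_2,t_3$.
It remains to exclude conflicts between the three parts.
Let $c\in C$, $w\in W$ and $u\notin C\cup W$, and let $Q$ be a special route through $c$.

Suppose that $\varphi_1(u)$ is in conflict with $\varphi_3(w)$, so that there is a $1$-arc from $u$ to $w$.
Since $u\notin W$, we have $u\in R$.
Since $w\notin R$, the arc is not double, and hence $\varphi_1(u)\neq\varphi_2(u)$.
A path of double arcs from $t_3$ to $u$, this arc, and a path of $1$-arcs in $W$ from $w$ to $t_1$ form a special route.
Thus $u\in C$, a contradiction.

Suppose that $\varphi_2(c)$ is in conflict with $\varphi_1(u)$.
By ($*$), $u$ lies on $Q$, and so $u\in R$.
Since $\varphi_2$ is a solution, $\varphi_1(u)\neq\varphi_2(u)$.
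Thus $u\in C$, a contradiction.

Finally, suppose that $\varphi_2(c)$ is in conflict with $\varphi_3(w)$, so that there is a $2$-arc from $c$ to $w$.
By ($*$), $w$ lies on $Q$, necessarily after $c$.
Let $c'$ be the successor of $c$ on $Q$.
If $w=c'$, then the arc is double and $w\in R$, a contradiction.
Otherwise, replace the part of $Q$ from $c$ to $w$ by the $2$-arc.
The new route leaves $c$ by a $2$-arc and omits $c'$.
But $\varphi_1(c)$ is in conflict with $\varphi_3(c')$, contradicting ($*$).

Hence $\varphi$ is a good solution, which is impossible. \qed

\paragraph{Proof of Theorem~\ref{thm:single}.}
The selections from $\{P\}$ are the sets $\{P'\}$ with $P'$ a component of $P$, and $r,s\leq|V(P)|$.
By Theorem~\ref{thm:main}, it suffices to show that $\{P'\}$ is $r$-hard if and only if $P'$ embeds in neither $\Pivot(r)$ nor $\Fork(r)$.

(only-if part).
If $P'$ embeds in $\Pivot(r)$, then $\{P'\}$ is not $r$-hard by definition.
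If $P'$ embeds in $\Fork(r)$, then it embeds in every $G^{(r)}$ by Lemma~\ref{lem:fork}, and again $\{P'\}$ is not $r$-hard.

(if part).
We need a clause gadget $G$ such that $P'$ does not embed in $G^{(r)}$.
If $P'$ does not embed in $\Claw(r)$, take the gadget with a single variable.
Otherwise, fix an embedding of $P'$ in $\Claw(r)$.
Its image contains the center, since a single leg embeds in $\Fork(r)$.
As $P'$ is connected, the image also contains an initial segment of each leg, with the conflicts that join this segment to the center.
Each of the three segments has at least two variables, since $P'$ does not embed in $\Fork(r)$.
Hence $T$ embeds in $P'$, and we can take $G=\Delta$ by Lemma~\ref{lem:triangle}. \qed

\paragraph{Proof of Theorem~\ref{thm:sat}.}
We may assume that some formula is forbidden.
A {\it typed instance} is an instance whose variables are marked {\it Boolean} or {\it clausal} such that
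\begin{itemize}
\item every Boolean variable has at most two points;
\item every point of a clausal variable is in at most one conflict;
\item every conflict joins a Boolean and a clausal variable, and no two conflicts join the same pair of variables.
\end{itemize}
In this proof, embeddings between typed instances must preserve the marks.
A formula $\Phi$ is encoded by a typed instance $I(\Phi)$.
It has a Boolean variable with two points for each variable occurring in $\Phi$, and a clausal variable for each clause.
The latter has one point for each literal, in conflict with the point that falsifies that literal.
Then $\Phi$ is satisfiable if and only if $I(\Phi)$ has a solution, and $\Phi$ contains $\Psi$ if and only if $I(\Psi)$ embeds in $I(\Phi)$.

Let $\F$ be the set of encodings of the forbidden formulas, and define $r$ and $s$ as in Theorem~\ref{thm:main}.
Call a selection $\F'$ {\it hard} if $\Pivot(r+1)$ and some $G^{(r+1)}$ can be marked so as to be $\F'$-free typed instances.

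Suppose that no selection is hard.
Whatever is obtained from a typed instance by deletions inherits its marks and is typed.
So the proof of case 2 of Theorem~\ref{thm:main} applies, with $r+1$ in place of $r$ in Theorem~\ref{thm:structure}.
It shows that an $\F$-free instance $I(\Phi)$ has a solution if it has a $(3r+s+7)$-strategy.
This can be tested in polynomial time.

Suppose that a selection $\F'$ is hard.
Build $J$ as in the proof of Lemma~\ref{lem:hard}, marking the blocks as in the typed gadget and the center of the typed pivot.
Give each chain length $r$ or $r+1$, whichever allows the marks to alternate along it from one block to the other.
The marks on a leg of a typed instance alternate, so they are determined by the variable to which the leg is attached.
Hence each block with its incident chains embeds in the typed $G^{(r+1)}$ or the typed $\Pivot(r+1)$.
It follows that $J$ is typed and, as before, $\F'$-free.

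We turn $J$ into a formula.
First delete every Boolean variable that has a single point, together with the points in conflict with that point.
No domain becomes empty, since every block has a solution, and every chain variable has a point whose only conflict is with a variable that has two points.
Next delete every clausal variable that has a point without conflicts, and then every isolated Boolean variable.
These operations preserve the existence of a solution, and the result is $I(\Phi)$ for some formula $\Phi$.
It embeds in $J$, so $\Phi$ contains no forbidden formula.
This proves NP-completeness. \qed

\paragraph{Proof of Theorem~\ref{thm:algo}.}
Deleting points keeps an instance $\F$-free.
So by Theorem~\ref{thm:main}, each call of the test accepts if and only if the current instance has a solution.
Hence Step~1 is correct, Step~2 always finds a point, and Step~3 outputs a solution.
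There are at most $N+1$ calls.
Each handles at most $(N+1)^k$ partial solutions and takes time polynomial in this number.
The total time is $N^{O(r+s)}$. \qed

\end{document}
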